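\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{topsep=0ex,itemsep=0ex,parsep=0.4ex}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\tpw}{tpw}
\DeclareMathOperator{\dtw}{dtw}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{\bf\Large Short Proofs for Tree-Partitions and Domino Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A tree-partition distributes the vertices of a graph among disjoint bags arranged in a tree, so that no edge skips over a bag. Distel, Kaul, Kaul and Wood [2026] proved that every $n$-vertex graph with treewidth less than $k$ and maximum degree at most $d$ has a tree-partition of width at most $k(8d-3)$, whose tree has maximum degree at most $4d-1$ and at most $\lceil n/kd\rceil$ nodes. We give a short self-contained proof, in which pieces with boundary of prescribed size are cut off one at a time, and a single inequality bounds both the width and the degree. A small variation halves the width to $k(4d-2)$. We also give a short proof of their lower bound on domino treewidth, which is linear in the treewidth and quadratic in the maximum degree.
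\end{abstract}

\section{Introduction}

\subsection{Tree-Decompositions}

Graphs in this paper are finite, simple and non-empty, and $\Delta(G)$ denotes the maximum degree of $G$. Let $T$ be a tree, and assign a \defn{bag} $B_x\subseteq V(G)$ to each node $x$ of $T$. The bags form a \defn{tree-decomposition} of $G$ if the two ends of each edge share a bag, and the nodes whose bags contain any given vertex form a non-empty subtree of $T$. Its \defn{width} is $\max_x|B_x|-1$, and the least possible width is the \defn{treewidth} $\tw(G)$.

A vertex may lie in many bags of a tree-decomposition. We consider two structures that forbid this: tree-partitions, which use each vertex once, and domino tree-decompositions, which use each vertex at most twice.

\subsection{Tree-Partitions}

A \defn{$T$-partition}, or \defn{tree-partition}, of $G$ is a partition of $V(G)$ into bags $(B_x:x\in V(T))$ such that each edge of $G$ lies within one bag or joins the bags of two adjacent nodes of the tree $T$. Here the \defn{width} is $\max_x|B_x|$, and the least possible width is the \defn{tree-partition-width} $\tpw(G)$. The notion goes back to Seese~\cite{Seese} and Halin~\cite{Halin}. See \cite{DKKW} for its many applications, and \cite{Wood26,CL} for recent results on graphs of bounded pathwidth or tree-depth.

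An argument due to a referee of Ding and Oporowski~\cite{DO} gives $\tpw(G)\leq 24(\tw(G)+1)\Delta(G)$ whenever $G$ has an edge. Wood~\cite{Wood09} lowered the constant and proved that the order of magnitude is correct. Distel and Wood~\cite{DW} showed that the degree and order of $T$ can be controlled at the same time. The strongest result of this kind that we know of is due to Distel, Kaul, Kaul and Wood.

\begin{thm}[{\cite[Theorem~2]{DKKW}}]
\label{Known}
Let $k,d\geq1$ be integers, and let $G$ be a graph with $\tw(G)\leq k-1$ and $\Delta(G)\leq d$. Then $G$ has a $T$-partition of width at most $k(8d-3)$ with $\Delta(T)\leq 4d-1$ and $|V(T)|\leq\lceil\frac{|V(G)|}{kd}\rceil$. In particular, if $G$ has an edge, then $\tpw(G)\leq(\tw(G)+1)(8\Delta(G)-3)$.
\end{thm}

Our main purpose is to give a simpler proof of Theorem~\ref{Known}. The proof uses nothing beyond the definitions, and happens to improve all three bounds.

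\begin{thm}
\label{Main}
Let $k,d\geq1$ be integers, and let $G$ be a graph with $\tw(G)\leq k-1$ and $\Delta(G)\leq d$. Then $G$ has a $T$-partition of width at most $k(8d-4)$ with $\Delta(T)\leq 4d-2$ and $|V(T)|\leq\max\{1,\frac{|V(G)|}{2kd}\}$.
\end{thm}

We now compare the two proofs. Both follow the scheme of \cite{DO}: a prescribed set $S$ is enlarged to a root bag, and the rest of the graph is handled by induction. In \cite{DKKW}, the root bag and its children are found in three stages. First, a separator lemma divides $S$ finely among the components that remain after deleting some bags. Second, another lemma enlarges the separator until each component attaches to at most two bags. Third, the components are regrouped into as few groups as possible, to bound $\Delta(T)$. A further argument about small leaves then bounds $|V(T)|$.

We replace these stages by one greedy step. Instead of measuring a piece of the graph by its share of $S$, we measure it by its \emph{boundary}, which is exactly the set that must go into the next root bag. The step cuts off a piece whose boundary has between $2kd$ and $4kd$ vertices, at the cost of adding at most $k$ vertices to the root bag. The piece uses up at least $2kd$ neighbours of the root bag, while the added vertices supply at most $kd$ new ones. So there are few steps, which bounds both the width and $\Delta(T)$. Every piece cut off is large, which bounds $|V(T)|$.

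Splitting each piece in two halves the width, while retaining the bounds on $T$ in Theorem~\ref{Known}.

\begin{thm}
\label{Half}
Let $k,d\geq1$ be integers, and let $G$ be a graph with $\tw(G)\leq k-1$ and $\Delta(G)\leq d$. Then $G$ has a $T$-partition of width at most $k(4d-2)$ with $\Delta(T)\leq 4d-2$ and $|V(T)|\leq\max\{1,\frac{|V(G)|}{kd}\}$.
\end{thm}

Theorems~\ref{Main} and~\ref{Half} are proved in Section~\ref{Partitions}. The table below places them among the earlier bounds, with $n=|V(G)|$.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{cccl}
\hline
width $\leq$ & $\Delta(T)\leq$ & $|V(T)|\leq$ & Reference\\
\hline
$24kd$ & & & Ding and Oporowski~\cite{DO}\\
$(9+6\sqrt2)kd$ & & & Wood~\cite{Wood09}\\
$18kd$ & $6d$ & $\max\{1,n/2k\}$ & Distel and Wood~\cite{DW}\\
$k(8d-3)$ & $4d-1$ & $\lceil n/kd\rceil$ & Distel et al.~\cite{DKKW}\\
$k(8d-4)$ & $4d-2$ & $\max\{1,n/2kd\}$ & Theorem~\ref{Main}\\
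$k(4d-2)$ & $4d-2$ & $\max\{1,n/kd\}$ & Theorem~\ref{Half}\\
\hline
\end{tabular}
\end{center}

\subsection{Domino Tree-Decompositions}

Call a tree-decomposition \defn{domino} if no vertex lies in three bags. The least width of such a decomposition of $G$ is the \defn{domino treewidth} $\dtw(G)$~\cite{BE}. Distel et al.~\cite{DKKW} observed that $\dtw(G)\leq(\Delta(G)+1)\tpw(G)-1$. So by Theorem~\ref{Half}, a graph $G$ with treewidth $k$ and maximum degree $\Delta\geq1$ satisfies
\[\dtw(G)\leq(k+1)(\Delta+1)(4\Delta-2)-1.\]
The leading constant was $9$ in the work of Bodlaender~\cite{Bod}, and $8$ in \cite{DKKW}. Bodlaender asked whether the order $k\Delta^2$ is correct, and Distel et al.\ proved that it is. We state their result with an explicit constant.

\begin{thm}[{\cite[Theorem~4]{DKKW}}]
\label{Domino}
For all integers $k\geq2$ and $\Delta\geq k+7$, some graph $G$ with $\tw(G)\leq k$ and $\Delta(G)\leq\Delta$ has $\dtw(G)\geq k\Delta^2/567$. For $k=2$, the graph $G$ can be taken to be outerplanar.
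\end{thm}

Section~\ref{LowerBound} gives a short proof of this theorem too. Most of the work in \cite{DKKW} goes into the outerplanar case, which is settled by a simultaneous induction on two families of graphs, with three cases for each. We use one family and a single inductive step, with no cases. The results of \cite{DKKW} on chordal completions and on larger spread are not treated here.

\section{Tree-Partition Proofs}
\label{Partitions}

Throughout this section, fix integers $k,d\geq1$ and a graph $G$ with $\tw(G)\leq k-1$ and $\Delta(G)\leq d$. For $U\subseteq V(G)$, let $N(U)$ be the set of vertices outside $U$ with a neighbour in $U$. The \defn{boundary} $\partial U$ is the set of vertices in $U$ with a neighbour outside $U$. Both are always taken in the whole graph $G$. Note that
\begin{equation}
\label{Sub}
|\partial(U\cup U')|\leq|\partial U|+|\partial U'|.
\end{equation}

The first lemma finds one piece. Its proof is the familiar choice of a deepest heavy subtree (see \cite[Sections~2 and~4]{Wood25}, for example), with the size of the boundary in the role of the weight.

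\begin{lem}
\label{Piece}
Let $m\geq2$ be an integer, and let $R\subseteq V(G)$ with $|\partial R|\geq m$. Then there is a set $U\subseteq R$ with $m\leq|\partial U|\leq 2m$ and $|N(U)\cap R|\leq k$.
\end{lem}

\begin{proof}
Take a rooted tree-decomposition of $G$ whose bags $X_t$ have size at most $k$. For each node $t$, let $R_t$ consist of the vertices of $R$ that appear only in the subtree rooted at $t$. Since $R_t=R$ at the root, there is a deepest node $t$ with $|\partial R_t|\geq m$.

Partition $R_t$ into the following list of parts: first the sets $R_c$ for the children $c$ of $t$, and then the vertices of $R_t\cap X_t$ as singletons. Each part has fewer than $m$ boundary vertices. Let $U$ be the union of the shortest initial segment of the list for which $|\partial U|\geq m$. Then $|\partial U|\leq2m$ by \eqref{Sub}.

It remains to check that $N(U)\cap R\subseteq X_t$. Consider an edge $uv$ with $u\in U$ and $v\in R\setminus X_t$. A bag containing $u$ and $v$ must lie in the subtree rooted at some child $c$ of $t$. Hence $v\in R_c$ and $u\in R_c\cup X_t$. So the part $R_c$ is listed no later than the part containing $u$, and therefore $v\in U$.
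\end{proof}

The second lemma cuts off pieces until what remains has small boundary.

\begin{lem}
\label{Induction}
For every non-empty set $W\subseteq V(G)$ with $|\partial W|\leq4kd$, there is a rooted tree $T$ and a $T$-partition of $G[W]$ of width at most $k(8d-4)$ such that:
\begin{enumerate}[(a)]
\item the root bag contains $\partial W$,
\item no node has more than $4d-3$ children, and
\item $|V(T)|\leq\max\{1,\frac{|W|}{2kd}\}$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $|W|$. If $|W|\leq4kd$, then one bag suffices. Otherwise, choose $B$ with $\partial W\subseteq B\subseteq W$ and $|B|=4kd$, and put $R:=W\setminus B$. While $|\partial R|>4kd$, repeat the following step:
\begin{quote}
Take $U\subseteq R$ from Lemma~\ref{Piece} with $m=2kd$. Remove $U$ from $R$, and move $N(U)\cap R$ from $R$ to $B$.
\end{quote}
Let $U_i$ be the set removed in step $i$. After $i$ steps, $W$ is partitioned into $B,U_1,\dots,U_i,R$, where $|B|\leq4kd+ik$ and
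\begin{equation}
\label{Separated}
N(U_1),\dots,N(U_i),N(R)\subseteq B.
\end{equation}
Indeed, \eqref{Separated} holds at the start since $\partial W\subseteq B$, and a step leaves no edge between $U$ and the new set $R$. Thus $\partial U_1,\dots,\partial U_i,\partial R$ are disjoint subsets of $N(B)$, which gives
\begin{equation}
\label{Count}
2kd\,i+|\partial R|\;\leq\; d\,|B|\;\leq\; d(4kd+ik).
\end{equation}
That is, $|\partial R|\leq(4d-i)kd$. So the process stops after $s\leq4d-4$ steps, with $|B|\leq k(8d-4)$.

Each of $U_1,\dots,U_s,R$ is now a proper subset of $W$ with at most $4kd$ boundary vertices. Apply induction to each of them, ignoring $R$ if it is empty. Join the roots of the resulting trees to a new root with bag $B$. By \eqref{Separated} and (a), every edge leaving one of these sets goes from its root bag to $B$. So we have a tree-partition of $G[W]$ of the required width, which satisfies (a) and (b). Finally, $|U_j|\geq|\partial U_j|\geq2kd$ for each $j$, and $|B|\geq4kd$, so
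\[|V(T)|\;\leq\;1+\sum_{j=1}^s\frac{|U_j|}{2kd}+\Big(1+\frac{|R|}{2kd}\Big)\;=\;2+\frac{|W|-|B|}{2kd}\;\leq\;\frac{|W|}{2kd}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{Known} and~\ref{Main}]
Apply Lemma~\ref{Induction} to $W=V(G)$, whose boundary is empty. By (b), $\Delta(T)\leq4d-2$. This proves Theorem~\ref{Main}, and each of its three bounds implies the corresponding bound in Theorem~\ref{Known}.
\end{proof}

\subsection{Halving the Width}

The proof of Theorem~\ref{Known} is complete. We now adjust it to obtain the constant $4$.

\begin{proof}[Proof of Theorem~\ref{Half}]
The set $U$ constructed in Lemma~\ref{Piece} has an additional property:
\begin{quote}
$(\ast)$ $U$ can be partitioned into at most two sets, with no edge between them, each having at most $m$ boundary vertices.
\end{quote}
To see this, let $P$ be the last part added to $U$, so that $|\partial P|<m$ and $|\partial(U\setminus P)|<m$. If $P$ is a singleton, then $|\partial U|\leq m$ by \eqref{Sub}, and one set suffices. Otherwise, $P$ and $U\setminus P$ appear only in the subtrees of different children of $t$, so no edge joins them.

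We claim that for every non-empty $W\subseteq V(G)$ with $|\partial W|\leq2kd$, the graph $G[W]$ has a rooted tree-partition of width at most $k(4d-2)$ that satisfies (a) and (b), and in which the bag of every node with a child has size at least $2kd$. We use induction on $|W|$. If $|W|\leq2kd$, then one bag suffices. Otherwise, run the process of Lemma~\ref{Induction}, still with $m=2kd$, but start with $|B|=2kd$ and continue while $|\partial R|>2kd$. Inequality \eqref{Count} becomes
\[2kd\,i+|\partial R|\leq d(2kd+ik),\]
or $|\partial R|\leq(2d-i)kd$. So there are at most $2d-2$ steps, and at the end $|B|\leq k(4d-2)$. Split each $U_i$ according to $(\ast)$. Together with $R$, this partitions $W\setminus B$ into at most $4d-3$ sets $A$, each with $|\partial A|\leq2kd$ and $N(A)\subseteq B$. Apply induction to those that are non-empty, and join the resulting roots to a new root with bag $B$. This proves the claim.

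Apply the claim to $W=V(G)$. We bound $|V(T)|$ by pairing small leaves with their parents, as in \cite{DKKW}. Call a node \defn{light} if its bag has fewer than $kd$ vertices. Light nodes have no children. While two light nodes have the same parent, merge them. The merged bag has fewer than $2kd$ vertices, so the properties in the claim persist. If now $|V(T)|\geq2$, then the light nodes have distinct parents, each with a bag of size at least $2kd$. Hence the average size of a bag is at least $kd$, and $|V(T)|\leq\frac{|V(G)|}{kd}$.
\end{proof}

\section{Domino Treewidth Lower Bound}
\label{LowerBound}

This section proves Theorem~\ref{Domino}. We use two standard facts (see \cite[Chapter~12]{Diestel}): in a tree-decomposition every clique is contained in a bag, and outerplanar graphs have treewidth at most $2$.

The construction in \cite{DKKW} repeatedly attaches a two-centred fan to each new path edge. We use a one-centred variant. For an integer $d\geq2$, build a graph $H_d$ as follows. Some of its edges, called \defn{arcs}, are given a direction and a level, and the others are called \defn{spokes}. Start with a single arc of level $0$. For $\ell=0,1,\dots,d^2-1$ in turn, and for each arc $(u,v)$ of level $\ell$, put $v_0:=v$ and add:
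\begin{enumerate}[(i)]
\item new vertices $v_1,\dots,v_d$, each joined to $u$ by a spoke, and
\item arcs $(v_0,v_1),(v_1,v_2),\dots,(v_{d-1},v_d)$ of level $\ell+1$.
\end{enumerate}
Call the path $(v_0,\dots,v_d)$ the \defn{rim} of $(u,v)$, and call $v_1,\dots,v_d$ the \defn{children} of $(u,v)$.

\begin{lem}
\label{Outerplanar}
The graph $H_d$ is outerplanar, $\Delta(H_d)\leq2d+4$, and $\dtw(H_d)+1\geq d^2/2$.
\end{lem}

\begin{proof}
Draw each new fan in the outer face, alongside its arc $(u,v)$. All vertices, and all arcs still awaiting a fan, remain on the outer face. So $H_d$ is outerplanar.

A vertex is the head of at most one arc. It is the tail of at most two: one created together with it, and one in the rim of the arc of which it is the head. It receives at most one spoke when it is created, and at most $d$ more for each arc of which it is the tail. So its degree is at most $2d+4$.

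Suppose that $H_d$ has a domino tree-decomposition in which every bag has size less than $d^2/2$. Let $T_v$ be the set of nodes whose bags contain $v$, so $|T_v|\leq2$. Say that an arc $(u,v)$ is \defn{split} if $T_u\neq T_v$. The ends of a split arc share exactly one bag, which we call its \defn{home}.

Let $(u,v)$ be an arc of level at most $d^2-2$, with rim $(v_0,\dots,v_d)$. This rim contains a split arc. Otherwise $T_{v_0}=\dots=T_{v_d}$, so at most two bags cover all neighbours of $v_0,\dots,v_d$. This is impossible, since these neighbours include the $d^2$ children of the arcs in the rim.

Suppose further that $(u,v)$ is itself split, with home $B$. Let $(v_{i-1},v_i)$ be the first split arc in its rim. Then $T_{v_{i-1}}=T_v$, so $B$ is the only bag containing both $u$ and $v_{i-1}$. Hence the triangle $\{u,v_{i-1},v_i\}$ lies in $B$, and $(v_{i-1},v_i)$ also has home $B$.

Starting from a split arc in the rim of the initial arc, we thus obtain split arcs of levels $1,2,\dots,d^2-1$, all with the same home. Their heads are distinct, so this bag has size at least $d^2-1\geq d^2/2$, a contradiction.
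\end{proof}

To increase the treewidth we follow \cite{DKKW}. The cartesian product $H\square K_q$ is obtained by replacing each vertex $v$ of $H$ by a clique $C_v:=\{v\}\times\{1,\dots,q\}$, and each edge $uv$ by the edges $(u,i)(v,i)$ for $1\leq i\leq q$. The next lemma, and the idea of proving it by majority vote, are from \cite[Lemma~18]{DKKW}. We include a proof to keep the paper self-contained.

\begin{lem}
\label{Product}
For every graph $H$ and integer $p\geq1$,
\[\dtw(H\square K_{2p-1})+1\geq p\,(\dtw(H)+1).\]
\end{lem}

\begin{proof}
Let $(B_x:x\in V(T))$ be a domino tree-decomposition of $H\square K_{2p-1}$, and put $B'_x:=\{v\in V(H):|C_v\cap B_x|\geq p\}$. Since $|B_x|\geq p|B'_x|$, it suffices to show that the sets $B'_x$ form a domino tree-decomposition of $H$.

Let $T_v:=\{x:v\in B'_x\}$, which is non-empty since some bag contains the clique $C_v$. Any two majorities of $C_v$ intersect. So any two nodes of $T_v$ have intersecting bags, and are therefore adjacent. Thus $T_v$ consists of one node or of two adjacent nodes.

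Suppose that $T_u\cap T_v=\varnothing$ for some edge $uv$ of $H$. Choose an edge $xy$ of $T$ with $T_u$ on the side of $x$, and $T_v$ on the side of $y$. Some bag on the side of $x$ contains $C_u$, and $B_y$ misses at least $p$ vertices of $C_u$. These vertices appear only on the side of $x$. Likewise, at least $p$ vertices of $C_v$ appear only on the side of $y$. So for some $i$, the adjacent vertices $(u,i)$ and $(v,i)$ share no bag, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Domino}]
Let $p:=\lfloor\frac{k+4}{6}\rfloor\geq1$ and $d:=\lfloor\frac{\Delta}{2}\rfloor-p-1$. Then $6p-4\leq k\leq7p$ and $\Delta\geq6p+3\geq9$, so $d\geq\frac{\Delta}{3}-1\geq\frac{2\Delta}{9}\geq2$. Let $G:=H_d\square K_{2p-1}$, which is the outerplanar graph $H_d$ when $k=2$.

Replacing each vertex $v$ by $C_v$ in a tree-decomposition of $H_d$ of width $2$ shows that $\tw(G)\leq3(2p-1)-1\leq k$. Also, $\Delta(G)\leq(2d+4)+(2p-2)\leq\Delta$. Since $\dtw(G)\geq1$, Lemmas~\ref{Outerplanar} and~\ref{Product} give
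\[\dtw(G)\;\geq\;\frac{\dtw(G)+1}{2}\;\geq\;\frac{pd^2}{4}\;\geq\;\frac{k\Delta^2}{567}.\qedhere\]
\end{proof}

One question that remains open is the best constant $c$ in the bound $\tpw(G)\leq(c+o(1))\tw(G)\Delta(G)$, as the treewidth and the maximum degree both grow. The examples of Wood~\cite{Wood09} and Theorem~\ref{Half} place it between $\frac18$ and $4$.

\end{document}
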